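\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dtv}{d_{TV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\bZ}{\bar Z}
\newcommand{\hV}{\widehat V}
\newcommand{\cL}{\mathcal{L}}

\title{Total variation convergence without smooth noise: application to the Euler--Maruyama scheme and to non-convex stochastic gradient descent}
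\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that stochastic algorithms driven by discrete noise converge in total variation for almost every small step $\gamma$. Consider a smooth, elliptic, mean-reverting diffusion in $\R^d$ with negative top Lyapunov exponent, and its Euler--Maruyama scheme with arbitrary bounded innovations, for instance coin flips. The invariant law of the scheme has a density outside a set of steps of Hausdorff dimension at most $3/4$. Its Talay--Tubaro expansion holds to every order in total variation, outside a set of steps whose measure in $(0,h]$ is smaller than any power of $h$. With decreasing steps $\gamma_n=\gamma n^{-a}$, symmetric innovations and a smooth initial law, the rate is $\gamma_n$ for almost every small $\gamma$. For mini-batch stochastic gradient descent on a non-convex Morse function, we prove, with exceptional sets of the same size, that every invariant law has a density and lies within $C\sqrt\gamma$ of a Gaussian mixture. The proof treats the step as a time variable and applies velocity averaging. A counterexample shows that resonant decreasing steps must be excluded.
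\end{abstract}

\textbf{\textit{MSC Classification--}} 65C30, 60H35, 62L20, 28A80

\section{Introduction}

For smooth test functions, the Gaussian increments of the Euler--Maruyama scheme can be replaced by coin flips without changing the order of convergence. In total variation, the known rates for nonlinear equations rely on a density for the noise. We show that in the long run this density can be dispensed with. Consider an ergodic diffusion in $\R^d$ with invariant law $\pi$, and its scheme with steps $\gamma_n$:
\begin{align}
\label{eq:sde} dX_t&=b(X_t)\,dt+\sigma(X_t)\,dW_t,\\
\label{eq:euler} \bX_{n}&=\bX_{n-1}+\gamma_n b(\bX_{n-1})+\sqrt{\gamma_n}\,\sigma(\bX_{n-1})\,\xi_n .
\end{align}
The innovations $\xi_n$ are i.i.d., bounded, centred, with identity covariance, and independent of $\bX_0$. Nothing else is assumed about their law. We also consider stochastic gradient descent (SGD),
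\begin{equation}\label{eq:sgd}
\theta_n=\theta_{n-1}-\gamma\,G_n(\theta_{n-1}),\qquad \E\, G_n=\nabla f,
\end{equation}
where the vector fields $G_n$ are i.i.d. When they come from mini-batches of a finite data set, the noise is necessarily discrete.

With discrete noise, the transition kernel is a finite sum of Dirac masses. It has no smoothing effect, the chain is not irreducible, and neither Girsanov's theorem nor Malliavin calculus applies to it. For a constant step, an invariant law is the stationary measure of an iterated function system with heavy overlaps. Such measures can be singular, in which case their distance to $\pi$ is maximal.

For Gaussian innovations, Bally and Talay \cite{BT} obtained order one on a finite horizon. Pag\`es and Panloup \cite{PP} proved, for decreasing steps and every $\delta>0$, that
$$\dtv(\bX_n,\pi)\le C\gamma_n^{1-\delta},$$
with $\delta=0$ allowed for additive noise. Bras, Pag\`es and Panloup \cite{BPP}, motivated by Langevin algorithms, bounded the error of a single step. Their main tool is the inequality
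\begin{equation}\label{eq:bpp}
\dtv(Z_1,Z_2)\le C\,\mathcal W_1(Z_1,Z_2)^{2k/(2k+1)}\big(\|\nabla^{2k}p_1\|_1+\|\nabla^{2k}p_2\|_1\big)^{1/(2k+1)}
\end{equation}
for random vectors with smooth densities $p_1,p_2$, where $\mathcal W_1$ is the Wasserstein distance. Non-Gaussian innovations are treated on a finite horizon in \cite{BR,Rey} under Doeblin's condition, which requires a component with a density. For SGD, Gaussian limits and expansions are known in the weak sense \cite{Pflug,DDB}, and the concentration of invariant laws in the non-convex case is studied in \cite{AIMM}. Convergence of the chain in total variation is proved in \cite{MG} under regularity assumptions on the noise. As stressed in \cite{SZ}, Doeblin's condition fails in general for finite sums, and \cite{Camuto} studies the invariant laws as fractal measures.

The simplest case is already a classical problem. For $b(x)=-x$, $\sigma=1$ and $\xi_n=\pm1$, the invariant law of the scheme is that of the Bernoulli convolution
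\begin{equation}\label{eq:bc}
\sqrt\gamma\,\sum_{n\ge0}\pm(1-\gamma)^n .
\end{equation}
Erd\H{o}s proved that it is singular for some $\gamma<1/2$ \cite{E39} and absolutely continuous for almost every small $\gamma$ \cite{E40}; see also \cite{Kahane,Sol}. His argument uses the product formula for the Fourier transform, which has no nonlinear counterpart. For nonlinear contracting systems, almost sure absolute continuity has been obtained under a transversality condition \cite{PS,CS}. That condition fails for \eqref{eq:bc} when $\gamma$ is small \cite{SS}. Recent results on random diffeomorphisms \cite{DD,BZ} concern systems that expand on average, whereas ours contract.

Here we prove a nonlinear, multidimensional version of the theorem of Erd\H{o}s, with sharp rates. For almost every small step, the invariant law of \eqref{eq:euler} has a density. Outside a very small set of steps, the expansion of Talay and Tubaro \cite{TT} holds to every order in total variation. We then obtain the rate $\gamma_n$ for decreasing steps, and a central limit theorem in total variation for every invariant law of non-convex SGD. The coefficients and the noise are fixed and need not be generic. Only the step is varied.

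As in \eqref{eq:bpp}, we interpolate between a weak distance and a regularity bound. The difficulty is to find any regularity at all. We run the algorithm with the same noise for all steps and differentiate it with respect to the step. The pair formed by the algorithm and this derivative approximates a degenerate diffusion in $\R^{2d}$, and a scaling argument shows that the invariant law of this diffusion always has a density. It follows that, outside an unlikely event, the density of the discrete pair grows at an arbitrarily small exponential rate. To first order, changing the step moves the algorithm by free transport, with the derivative as velocity. The averaging argument of Golse, Lions, Perthame and Sentis \cite{GLPS} then gives a fixed gain of regularity, which beats this growth. For \eqref{eq:bc}, the planar system formed by the series and its derivative appears in \cite{SS}. The principle that stationary measures have almost full dimension near a diffusive limit appears, for the Anderson--Bernoulli model, in \cite{Bourgain}.

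\bigskip
\textsc{Notations}

We write $\jp x=(1+|x|^2)^{1/2}$, and $[X]$ for the law of $X$. A density is identified with its measure. For a signed measure $\mu$, $\|\mu\|_\TV$ is the supremum of $\mu(\varphi)$ over $|\varphi|\le1$, and $\|\mu\|_\BL$ is the supremum over those $\varphi$ that are also $1$-Lipschitz. We set $\dtv(\mu,\nu)=\|\mu-\nu\|_\TV$, and a random vector may stand for its law. The Schwartz space is denoted by $\mathcal S$.

We fix a real $\phi\in\mathcal S$ whose Fourier transform equals $1$ on the unit ball, and set
$$\phi_r=r^{-d}\phi(\cdot/r),\qquad \psi_r=\phi_r-\phi_{2r}.$$
A set $\mathcal E\subset(0,\infty)$ is \emph{thin} if the Lebesgue outer measure of $\mathcal E\cap(0,h]$ is $O(h^K)$ as $h\to0$, for every $K$. The letters $C$ and $c$ stand for positive constants whose values may vary.

\section{Main results}

We make the following assumptions on \eqref{eq:sde}.
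\begin{itemize}
\item[(E1)] $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are smooth, with bounded derivatives of every order $k\ge1$. Moreover $\sigma$ is bounded and $\sigma\sigma^\top\ge cI_d$.
\item[(E2)] $b(x)\cdot x\le C-c|x|^2$.
\item[(E3)] The top Lyapunov exponent is negative: for $X_0\sim\pi$, $\lambda:=\lim_{t\to\infty}t^{-1}\log\|\nabla X_t\|<0$.
\end{itemize}
Here $\nabla X_t$ is the derivative of the flow. The limit exists almost surely and is deterministic, by Kingman's theorem.

\begin{remark}
Assumption (E3) is a confluence condition; see \cite{LPP}. It holds for Langevin equations with strongly convex potential. More generally it holds if $2(b(x)-b(x'))\cdot(x-x')+\|\sigma(x)-\sigma(x')\|_F^2\le-c|x-x'|^2$, where $\|\cdot\|_F$ is the Frobenius norm. It is automatic when $d=1$. Indeed the invariant density $\rho_0$ satisfies $2b\rho_0=(\sigma^2\rho_0)'$, and an integration by parts gives
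$$\lambda=\int\Big(b'-\frac{\sigma'^2}2\Big)\rho_0=-\frac12\int\frac{((\sigma\rho_0)')^2}{\rho_0}<0 .$$
\end{remark}

\begin{theorem}\label{thm:constant}
Assume \textup{(E1)--(E3)}. There is $\gamma_0>0$ such that the scheme \eqref{eq:euler} with constant step $\gamma\le\gamma_0$ has a unique invariant law $\pi_\gamma$, with the following properties.
\begin{itemize}
\item[(a)] The set of $\gamma$ for which $\pi_\gamma$ is not absolutely continuous has Hausdorff dimension at most $3/4$.
\item[(b)] There are $\rho_0,\rho_1,\ldots\in\mathcal S$, with $\rho_0=\pi$, such that for every $N\ge0$ and all $\gamma$ outside a thin set $\mathcal E_N$,
\begin{equation}\label{eq:expansion}
\Big\|\pi_\gamma-\sum_{k=0}^N\gamma^{k/2}\rho_k\Big\|_\TV\le C_N\gamma^{(N+1)/2}.
\end{equation}
If $\E[\xi_1^{\otimes3}]=0$, then $\rho_1=0$, so that $\dtv(\pi_\gamma,\pi)\le C\gamma$ outside a thin set.
\item[(c)] For almost every $\gamma$, $\dtv(\bX_n,\pi_\gamma)\to0$ whenever $\bX_0$ has a density.
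\end{itemize}
\end{theorem}

\begin{remark}
The expansion gives the exact order. For $b(x)=-x$, $\sigma=\sqrt2$ and coin flips, the recursion \eqref{eq:rho} below gives $\rho_2=(\frac14\mathrm{He}_2-\frac1{12}\mathrm{He}_4)\rho_0\neq0$, where the $\mathrm{He}_k$ are the Hermite polynomials. Thin sets are stable under dilations and finite unions, so \eqref{eq:expansion} also justifies Richardson--Romberg extrapolation in total variation.
\end{remark}

For decreasing steps, we fix $a\in(0,1)$ and a sequence $(\eta_n)$ such that
\begin{equation}\label{eq:eta}
0<\eta_n\le2,\qquad \eta_n-n^{-a}=O(n^{-K})\quad\text{for every }K .
\end{equation}

\begin{theorem}\label{thm:decreasing}
Assume \textup{(E1)--(E3)} and let $\gamma_n=\gamma\eta_n$. There is $\gamma_0>0$, depending only on $b$, $\sigma$ and $[\xi_1]$, with the following property. If $\bX_0$ has a density, then $\dtv(\bX_n,\pi)\to0$ for almost every $\gamma\le\gamma_0$. If this density is $\mathcal C^1$ with compact support, then for almost every $\gamma\le\gamma_0$,
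$$\dtv(\bX_n,\pi)=O(\sqrt{\gamma_n}),\qquad\text{and}\qquad \dtv(\bX_n,\pi)=O(\gamma_n)\quad\text{if }\ \E[\xi_1^{\otimes3}]=0 .$$
\end{theorem}

Some condition on $\bX_0$ is needed, since $[\bX_n]$ is discrete when $\bX_0$ and the innovations are. The proofs of both theorems also cover a drift replaced at each step by an independent unbiased estimate, smooth and with non-random bounds, as in stochastic gradient Langevin dynamics.

For SGD we make the following assumptions, where $G=G_1$.
\begin{itemize}
\item[(G1)] $G$ is smooth. Its value at $0$ and its derivatives of each order $k\geq1$ are bounded by non-random constants.
\item[(G2)] $\nabla f(\theta)\cdot\theta\ge c|\theta|^2-C$.
\item[(G3)] At every critical point $\theta$ of $f$, the matrices $\nabla^2f(\theta)$ and $\mathrm{Cov}(G(\theta))$ are invertible.
\end{itemize}
Then $f$ has finitely many local minima $\theta_i^\star$. With $H_i=\nabla^2f(\theta_i^\star)$, let $S_i$ be the solution of $H_iS_i+S_iH_i=\mathrm{Cov}(G(\theta^\star_i))$.

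\begin{theorem}\label{thm:sgd}
Assume \textup{(G1)--(G3)}. There is $\gamma_0>0$ such that \eqref{eq:sgd} has at least one invariant law for every $\gamma\le\gamma_0$, and the following holds.
\begin{itemize}
\item[(a)] For $\gamma$ outside a set of Hausdorff dimension at most $3/4$, every invariant law is absolutely continuous.
\item[(b)] For $\gamma$ outside a thin set and for every invariant law $\mu$, there is a probability vector $(w_i)$ such that
$$\dtv\Big(\mu,\ \sum_iw_i\,\mathcal N(\theta_i^\star,\gamma S_i)\Big)\le C\sqrt\gamma .$$
\end{itemize}
\end{theorem}

\begin{remark}
We do not know whether the exceptional sets can be removed for small constant steps. Removing them in Theorem \ref{thm:constant}(a) or in Theorem \ref{thm:sgd}(a) would imply that \eqref{eq:bc} is absolutely continuous for all small $\gamma$, which to our knowledge is open. In Theorem \ref{thm:decreasing} the exceptional set cannot be removed; see Section \ref{sec:counter}. Our constants are not explicit.
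\end{remark}

All the regularity comes from the following statement on random curves, which is a form of velocity averaging.

\begin{theorem}\label{thm:averaging}
Let $r,\ell\in(0,1]$ and $M\ge1$. Let $X(s)$, $s\in[0,\ell]$, and $Y$ be random vectors in $\R^d$. Assume that on an event $E$,
$$|X(0)|\le M,\qquad|Y|\le M,\qquad|X(s)-X(0)-sY|\le Ms^2,$$
and that $\PP(E,\ (X(0),Y)\in dz)\le M\,dz$. Then, for all $s\in[0,\ell]$ outside at most $CM^{2d+4}$ intervals of length $r$,
$$\big\|\psi_r*[X(s)]\big\|_1\le C\Big(\PP(E^c)+\frac1M+\frac{M\ell^2}r\Big),$$
where $C$ depends only on $d$ and $\phi$.
\end{theorem}

\section{Proof of the Theorems}

\subsection{Framework and recalls on diffusion approximation}

We write $\eps=\sqrt\gamma$. We call a family of random maps \emph{regular} if
\begin{equation}\label{eq:regular}
F_\eps(x)=x+\eps\sigma(x)\xi+\eps^2B(\eps,x),
\end{equation}
where $\sigma$ is as in (E1), $\xi$ is bounded and centred with identity covariance, and $B$ is a random smooth function on $[0,1]\times\R^d$, independent of $\xi$ unless $\sigma$ is constant. We require, with non-random constants, that $|B|+|\eps\partial_\eps B|\le C\jp x$, that $\nabla_x^kB$ be bounded for each $k\ge1$, and that all derivatives of $B$ in $(\eps,x)$ grow at most polynomially. The \emph{limit diffusion} is \eqref{eq:sde} with $b=\E B(0,\cdot)$. Let $P_\eps$ be the Markov kernel of $F_\eps$. We treat two cases together.

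\emph{The one-well case.} The family is regular, $\E B(\eps,x)\cdot x\le C-c|x|^2$, and the limit diffusion satisfies (E3). This includes \eqref{eq:euler}. We set $\theta_1^\star=0$, and the index $i$ below only takes the value $1$.

\emph{The SGD case.} After a translation, $\theta_1^\star=0$. In the variable $x=\theta/\eps$, the algorithm iterates $F_\eps(x)=x-\eps G(\eps x)$. In the coordinate $x-\theta_i^\star/\eps$, which we call \emph{chart $i$}, this map becomes
$$x\mapsto x-\eps G(\theta_i^\star)-\eps^2\int_0^1\nabla G(\theta_i^\star+u\eps x)\,x\,du .$$
This is a regular family with constant $\sigma=\mathrm{Cov}(G(\theta_i^\star))^{1/2}$. Indeed $\nabla_xB=-\nabla G(\theta_i^\star+\eps x)$ and $B+\eps\partial_\eps B=-\nabla G(\theta_i^\star+\eps x)x$. Its limit diffusion has drift $-H_ix$ and satisfies (E1)--(E3).

Let $|x|_\star=\min_i|x-\theta_i^\star/\eps|$. In both cases there are, for small $\eps$, continuous functions $V=V_\eps\ge1$ such that
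\begin{gather}
\label{eq:V1} P_\eps V^2\le(1-c\eps^2)V^2+C\eps^2,\qquad |x|_\star\le CV(x),\qquad \sup_\eps\sup_{|x|_\star\le R}V_\eps(x)<\infty\ \text{ for all }R,\\
\label{eq:V2} V_{\eps'}(x')\le CV_\eps(x)^2\qquad\text{if }|x'-x|\le1\text{ and }|\eps'/\eps-1|\le\eps .
\end{gather}
In the one-well case $V=\jp x$ works, as one sees by expanding $|F_\eps(x)|^2$. The SGD case is Lemma \ref{lem:lyap}. By \eqref{eq:V1} and the Feller property, invariant laws exist, and each of them satisfies $\mu(V^2)\le C$.

A sequence $\beps=(\eps_1,\ldots,\eps_n)\in(0,\eps_0]^n$ is \emph{admissible} if we are in the one-well case or if it is constant. The threshold $\eps_0$ will be decreased finitely many times. Constants never depend on the admissible sequence. We set $t_k=\eps_1^2+\dots+\eps_k^2$ and $P_{\beps}=P_{\eps_1}\cdots P_{\eps_n}$. A \emph{$T$-block} is a string of consecutive steps whose duration lies in $[T,T+\eps_0^2]$. Every sequence splits into $T$-blocks and a remainder of duration less than $T$.

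Let $\bX_k=F_{\eps_k}(\bX_{k-1})$, with an independent copy of $F$ at each step, and let $J_{k,l}$ be the derivative of $\bX_l$ with respect to $\bX_k$. The \emph{lifted chain} $\bZ_k=(\bX_k,\bY_k)$ iterates the maps
$$\widehat F_\eps(x,y)=\big(F_\eps(x),\ \nabla F_\eps(x)y+\eps\partial_\eps F_\eps(x)\big).$$
Thus $\bY_k$ is the derivative at $s=0$ of the chain with steps $e^s\beps$ started from $\bX_0+s\bY_0$. For $z=(x,y)$, the coordinates in chart $i$ are $z^{(i)}=(x-\theta_i^\star/\eps,\ y+\theta_i^\star/\eps)$. In these coordinates $\widehat F_\eps$ is the lift of the regular family of chart $i$. Note that $x+y$ and $J_{k,l}$ do not depend on the chart.

Given a limit diffusion, let $A_1,\ldots,A_d$ be the columns of $\sigma$ and let $A_0=b-\frac12\sum_k\nabla A_k\,A_k$. The \emph{lifted diffusion} $Z=(X,Y)$ solves
\begin{equation}\label{eq:lifted}
dZ_t=\widehat A_0(Z_t)dt+\sum_{k=1}^d\widehat A_k(Z_t)\circ dW^k_t,\qquad \widehat A_0=(A_0,\nabla A_0\,y+2A_0),\quad\widehat A_k=(A_k,\nabla A_k\,y+A_k).
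\end{equation}

We use three standard facts.

(F1) For a regular family, $\E\|J_{0,n}\|^2\le de^{Ct_n}$. If $t_n\le T$ and $\bZ_0=(x,0)$, then $\E|\bZ_n|^2\le C_T\jp x^2$ and $\E\|\nabla^2_x\bX_n\|^2\le C_T$. These bounds follow from the discrete Gronwall lemma, because in each recursion the term of order $\eps_k$ is centred.

(F2) Suppose that a chain has increments $\eps_kA(z)\xi+\eps_k^2A'(z)+O(\eps_k^3)$, locally uniformly in $z$, where $A$ is deterministic, $A'$ is random and locally bounded, and $A$ and $\E A'$ are smooth. Suppose that the It\^o equation with drift $\E A'$ and diffusion coefficient $A$ does not explode. If $\max_k\eps_k\to0$, $t_n\to T$ and the starting points converge, then the chain at step $n$ converges in law to the solution at time $T$ \cite[Chapter 7, Theorem 4.1]{EK}. In particular, in each chart, $(\bZ_n,J_{0,n})$ converges in law to $(Z_T,\nabla X_T)$, uniformly for starting points in compact sets.

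(F3) Under (E1) and (E2), $\int\jp{x'}^k\,|[X_t^x]-\pi|(dx')\le C_k\jp x^ke^{-c_kt}$ for every $k\ge1$ \cite{MT}.

\subsection{Preliminary results}

\begin{lemma}\label{lem:contraction}
There are $p\in(0,1]$ and $c_\star>0$ such that, with $\hV(x,y)=|x+y|^pV(x)+V(x)^2$, every admissible sequence and every starting point $z=(x,y)$ satisfy
\begin{align}
\label{eq:J}\E\big[\|J_{0,n}\|^pV(\bX_n)\big]&\le Ce^{-c_\star t_n}V(x),\\
\label{eq:hV}\E\,\hV(\bZ_n)&\le Ce^{-ct_n}\hV(z)+C .
\end{align}
\end{lemma}

\begin{proof}
Let $T\ge1$ and $p=1/T$. Consider a $T$-block started at $x$, with endpoint $\bX$ and derivative $J$. By (F1) and \eqref{eq:V1},
$$(\E\|J\|^{2p})^{1/2}\le C_1,\qquad(\E V(\bX)^2)^{1/2}\le e^{-cT}V(x)+C_2,$$
with constants independent of $T$. For each limit diffusion, $\PP(\|\nabla X_T^x\|^{1/T}>e^{\lambda/2})\to0$ as $T\to\infty$, uniformly for $x$ in compact sets. To see this, split the flow at a large fixed time and use (F3) and (E3). By (F2) and uniform integrability, there is therefore $\varrho<1$ with the following property. For every $R$, if $T$ is large and then $\eps_0$ is small, then $\E\|J\|^p\le\varrho$ on $\{V\le R\}$. Hence $\E\|J\|^p\le\varrho+C_1V(x)/R$ everywhere, and for $L\ge1$,
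$$\E\Big[\|J\|^p\Big(1+\frac{V(\bX)}L\Big)\Big]\le\varrho+\frac{C_1C_2}L+\Big(\frac{C_1L}R+C_1e^{-cT}\Big)\frac{V(x)}L .$$
Choose $L$, then $R$, then $T$, so that the right side is at most $\frac{1+\varrho}2(1+V(x)/L)$. Iterating over blocks gives \eqref{eq:J}.

Let $0=n_0<n_1<\cdots$ be the endpoints of the blocks and of the remainder. Then
$$\bX_{n_j}+\bY_{n_j}=J_{n_{j-1},n_j}(\bX_{n_{j-1}}+\bY_{n_{j-1}})+R_j .$$
By (F1), applied in the chart nearest to $\bX_{n_{j-1}}$, the conditional second moment of $R_j$ is at most $CV(\bX_{n_{j-1}})^2$. We iterate this identity and use the subadditivity of $u\mapsto u^p$, the bound \eqref{eq:J} and the Cauchy--Schwarz inequality. This gives
$$\E\big[|\bX_n+\bY_n|^pV(\bX_n)\big]\le Ce^{-c_\star t_n}|x+y|^pV(x)+C\sum_je^{-c_\star(t_n-t_{n_j})}\,\E V(\bX_{n_{j-1}})^2 .$$
Since $\E V(\bX_k)^2\le e^{-ct_k}V(x)^2+C$, we obtain \eqref{eq:hV}.
\end{proof}

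The diffusion \eqref{eq:lifted} has $2d$ components and only $d$ Brownian motions, and H\"ormander's condition may fail at some points. The next lemma shows that no further assumption is needed.

\begin{lemma}\label{lem:lifted}
Under \textup{(E1)--(E3)}, the lifted diffusion has a unique invariant law $\widehat\pi$, and $\|[Z^z_t]-\widehat\pi\|_\BL\to0$ uniformly for $z$ in compact sets. Moreover $\widehat\pi$ is absolutely continuous on $\R^{2d}$.
\end{lemma}

\begin{proof}
$\bullet$ \textbf{Convergence.} Apply Lemma \ref{lem:contraction} to an Euler scheme of the diffusion and let the step tend to $0$. We find that $\sup_t\E[|X_t+Y_t|^p+|X_t|^2]$ is locally bounded in $z$, and that $\E\|\nabla X^x_t\|^p\le Ce^{-c_\star t}\jp x$. In particular an invariant law exists. Take two starting points in a compact set. By (F3), the two processes can be coupled so that $X_t=X_t'$ with probability tending to $1$. From then on, use the same Brownian motion. On the coupling event, $X_{2t}=X_{2t}'$, and $Y_{2t}-Y'_{2t}$ is the image of $Y_t-Y_t'$ under the derivative of the flow between times $t$ and $2t$. It therefore tends to $0$ in probability. This proves uniqueness and uniform convergence.

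\smallskip
$\bullet$ \textbf{A control of full rank.} A \emph{control} is a piecewise constant function $u=(u_0,\ldots,u_d)$ on some interval $[0,t]$, with $u_0\ge0$. Let $\varphi^u_s$ and $\Phi^u_s$ be the flows of $\sum_{k\ge0}u_kA_k$ and $\sum_{k\ge0}u_k\widehat A_k$. Set
$$\mathcal R(z,u)=\mathrm{span}\big\{\nabla\Phi^u_s(z)^{-1}\widehat A_k(\Phi^u_s(z)):\ s\le t,\ 1\le k\le d\big\}.$$
We claim that for every $z$, some control has $\mathcal R(z,u)=\R^{2d}$.

Choose $u$ so that $\dim\mathcal R(z,u)$ is maximal. Extending $u$ then leaves this space unchanged. We first extend $u$ so that it ends at a point $z'=(x',0)$. If the current point is $(x,y)$, write $y=\sigma(x)w$ and put $A=\sum_kw_kA_k$. Under the constant control $(0,-w)$, we have $\dot x_s=-A(x_s)$ and $\dot y_s=-\nabla A(x_s)y_s-A(x_s)$. The solution is $y_s=(1-s)A(x_s)$, which vanishes at $s=1$.

Suppose that the maximal dimension is less than $2d$. For every control $v$, the space $\mathcal R(z',v)$ lies in the fixed proper subspace $\nabla\Phi^u_t(z)\mathcal R(z,u)$. So one nonzero vector $(\kappa',\kappa)$ is orthogonal to all the spaces $\mathcal R(z',v)$. For $h\ge0$, let $v^h=(h^2v_0,hv_1,\ldots,hv_d)$. By \eqref{eq:lifted},
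$$\Phi^v_s(x,y)=\big(\varphi_s^v(x),\ \nabla\varphi_s^v(x)y+\partial_h\varphi_s^{v^h}(x)|_{h=1}\big).$$
Fix $v$, $s$ and $k\ge1$, and put $J(h)=\nabla\varphi_s^{v^h}(x')$ and $e(h)=J(h)^{-1}A_k(\varphi_s^{v^h}(x'))$. Then
$$\nabla\Phi_s^v(z')=\begin{pmatrix}J(1)&0\\J'(1)&J(1)\end{pmatrix}.$$
Differentiating $J(h)e(h)=A_k(\varphi_s^{v^h}(x'))$ at $h=1$ gives
$$\nabla\Phi_s^v(z')^{-1}\widehat A_k(\Phi_s^v(z'))=\big(e(1),\ e(1)+e'(1)\big).$$
For $s=0$ this vector is $(A_k(x'),A_k(x'))$. By ellipticity $\kappa'=-\kappa$, so $\kappa\ne0$ and $\kappa\cdot e'(1)=0$ for every control. Replacing $v$ by $v^h$ shows that $\kappa\cdot e'(h)=0$ for all $h>0$. Hence $\kappa\cdot e(1)=\kappa\cdot e(0)$, that is,
$$\kappa^\top=\kappa^\top\sigma(x')\,\sigma(\varphi_s^v(x'))^{-1}\,\nabla\varphi^v_s(x').$$
Thus $\|\nabla\varphi_s^v(x')\|\ge c$ for all $v$ and $s$. By the Wong--Zakai theorem \cite[Chapter VI]{IW}, $\|\nabla X_t^{x'}\|\ge c$ almost surely for every $t$. This contradicts the decay found above and proves the claim.

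\smallskip
$\bullet$ \textbf{Absolute continuity.} Full rank is an open condition, so we may take $u_0>0$. After a time change and an extension, $u_0=1$ and $t$ is an integer. By the support theorem \cite[Chapter VI]{IW}, with positive probability $(Z,\nabla Z)$ stays close to $(\Phi^u,\nabla\Phi^u)$ on $[0,t]$. This event involves only a bounded region, so the coefficients may be truncated. On it, the Malliavin matrix
$$\nabla Z_t\Big(\sum_{k=1}^d\int_0^t\big(\nabla Z_s^{-1}\widehat A_k(Z_s)\big)^{\otimes2}ds\Big)\nabla Z_t^\top$$
is invertible. By the Bouleau--Hirsch theorem \cite{BH}, the law of $Z_t$ restricted to the event where this matrix is invertible is absolutely continuous. So for every $z$ there is an integer $t$ for which $[Z_t^z]$ is not singular. If $\widehat\pi$ were carried by a Lebesgue null set, all these laws would be carried by that set for $\widehat\pi$-almost every $z$. Hence $\widehat\pi$ has a nonzero absolutely continuous part.

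The flow of \eqref{eq:lifted} consists of diffeomorphisms. The image of this part under the semigroup is therefore absolutely continuous, is dominated by $\widehat\pi$, and has the same mass. So this part is invariant, and by uniqueness it equals $\widehat\pi$.
\end{proof}

We now pass to the discrete chain. Let $g$ be the probability density on $\R^{2d}$ proportional to $\jp z^{-2d-1}$, and let $\mathbf g(z)=\sum_ig(z^{(i)})$. For a string of steps, define $q$ by requiring that the lifted chain send the measure $\mathbf g\,dz$ to $q\,\mathbf g\,dz$.

\begin{lemma}\label{lem:q}
For a string of duration $t$, $0<q\le e^{Ct}$. For $T$-blocks, as $\eps_0\to0$, $q$ converges locally uniformly in chart $i$ to a continuous function $q_{T,i}$ with $\int q_{T,i}\,g\le1$.
\end{lemma}

\begin{proof}
We first work in one chart, with $g$ in place of $\mathbf g$. For small $\eps$ we have $\|\nabla F_\eps-I_d\|\le1/2$, so $\widehat F_\eps$ is a diffeomorphism with Jacobian $(\det\nabla F_\eps)^2$. Let $z'=(x',y')=\widehat F_\eps^{-1}(z)$, and let $\tilde x$ solve $\tilde x+\eps^2B(\eps,\tilde x)=x$. Then $|x'-\tilde x|\le C\eps$, and uniformly in $z$,
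$$z'=z-\eps\sum_{k=1}^d\xi^k\widehat A_k(\tilde x,y)+O(\eps^2\jp z),\qquad\det\nabla F_\eps(x')=1+\eps\sum_{k=1}^d\xi^k\,\mathrm{div}A_k(\tilde x)+O(\eps^2).$$
The terms of order $\eps$ are centred, because either $\tilde x$ is independent of $\xi$ or $\sigma$ is constant. Since $\|\nabla^jg\|\le Cg\jp z^{-j}$ for $j=1,2$, the ratio
$$\Lambda(z)=\frac{g(z')}{g(z)\,(\det\nabla F_\eps(x'))^2}$$
is the sum of $1$, a centred term bounded by $C\eps$, and $O(\eps^2)$. So $\E\Lambda$ and $\E\Lambda^2$ are at most $e^{C\eps^2}$.

By the change of variables formula, $q(z)$ is the expectation of the product of these ratios along the chain that starts at $z$ and applies the inverse maps in reverse order. This product has first and second moments at most $e^{Ct}$. The reversed chain, together with the logarithm of the product, satisfies the assumptions of (F2), with coefficients of linear growth. By uniform integrability, $q(z_\eps)$ has a limit depending only on $z$ whenever $z_\eps\to z$. This means that $q$ converges locally uniformly to a continuous function. The integral bound follows from Fatou's lemma.

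With several charts, $q$ is the average of the functions just studied, with weights $g(z^{(i)})/\mathbf g(z)$. The $i$-th weight tends to $1$ locally uniformly in chart $i$.
\end{proof}

\begin{lemma}\label{lem:density}
For every $\delta>0$ there are $\eps_0,c,C>0$ with the following property. Let $K\ge1$, and assume that $[\bZ_0]\le K\mathbf g$ and $\E\hV(\bZ_0)\le K$. Then for every admissible sequence and every $t\ge t_n$, there is an event $E$ such that
$$\PP(E^c)\le CKe^{-ct},\qquad\PP(E,\ \bZ_n\in dz)\le CKe^{\delta t}\,dz .$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:q}, $q\le e^{C_1T}$ on $T$-blocks for all $T\ge1$. Put $\delta'=\delta/(1+C_1)$ and $\eta=e^{-2/\delta'}$. Let $\widehat\pi_i$ be the law given by Lemma \ref{lem:lifted} in chart $i$. By absolute continuity, there is $K_0\ge1$ such that $\int_Sg\le1/K_0$ implies $\widehat\pi_i(S)<\eta/2$ for all $i$. Fix $T\ge1$ with $2K_0\le e^{\delta'T}$. By Markov's inequality, the closed set $\{q_{T,i}\ge K_0\}$ has $\widehat\pi_i$-measure less than $\eta/2$.

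Split the sequence into $T$-blocks. Let $q_j$ be the function $q$ of the $j$-th block and $\zeta_j$ the state at its end. Call the block \emph{bad} if $q_j(\zeta_j)>2K_0$. Gather the blocks in groups of $m$, and let $N_l\in[0,1]$ be the proportion of bad blocks in the $l$-th group.

Let $C_0\ge1$ be the additive constant in \eqref{eq:hV}, and let $L=C_0/\eta^2$. If $m$ is large and then $\eps_0$ is small, a group starting at $z$, ending at $\zeta$ and with proportion $N$ of bad blocks satisfies
\begin{equation}\label{eq:group}
\E\hV(\zeta)\le\eta\hV(z)+C_0,\qquad\E N\le\eta+\hV(z)/L .
\end{equation}
The first bound follows from \eqref{eq:hV}. The second is trivial if $\hV(z)>L$. Otherwise $z$ lies in a fixed compact set of some chart $i$. By Lemma \ref{lem:lifted}, the average over $j\le m$ of $\PP(q_{T,i}(Z_{jT})\ge K_0)$ is at most $3\eta/4$ on that set when $m$ is large. For this $m$, (F2) and Lemma \ref{lem:q} give $\E N\le\eta$ when $\eps_0$ is small.

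Let $\widetilde V=1+\hV/(\eta L)$. Since $\eta^{-N}\le\min(1+N/\eta,\ 1/\eta)$, \eqref{eq:group} yields
$$\E\big[\eta^{-N}\widetilde V(\zeta)\big]\le2+\frac{\hV(z)}{\eta L}+\frac{\eta\hV(z)+C_0}{\eta^2L}\le3\widetilde V(z).$$
There are at most $t/(mT)$ complete groups, so $\E\,\eta^{-\sum_lN_l}\le(1+K)3^{t/(mT)}$. Therefore the event $E=\{\sum_lN_l\le\delta't/(mT)\}$ satisfies
$$\PP(E^c)\le2K(3e^{-2})^{t/(mT)}.$$

Let $k$ be the number of blocks in the complete groups. By induction on $k$ and the definition of $q_j$, every $\varphi\ge0$ satisfies
$$\E\Big[\varphi(\zeta_k)\prod_{j\le k}q_j(\zeta_j)^{-1}\Big]\le K\int\varphi\,\mathbf g .$$
On $E$ at most $\delta't/T$ of these blocks are bad, so $\prod_jq_j(\zeta_j)\le e^{\delta't}e^{C_1\delta't}=e^{\delta t}$. Hence $\PP(E,\ \zeta_k\in dz)\le Ke^{\delta t}\mathbf g\,dz$. The remaining steps have bounded duration, and by Lemma \ref{lem:q} they cost a constant factor.
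\end{proof}

\subsection{Proof of Theorem \ref{thm:averaging} and regularity at small scales}

We first prove Theorem \ref{thm:averaging}.

\begin{proof}
Let $D(x,y)$ be the density of $\PP(E,\ (X(0),Y)\in\cdot)$. Then $\|D\|_2^2\le M$, and $D$ vanishes for $|y|>M$. For $s\in\R$ let $\mu_s=\PP(E,\ X(0)+sY\in\cdot)$. If $\widetilde D(\omega,y)$ is the Fourier transform of $D$ in $x$, then
$$\widehat\mu_s(\omega)=\int\widetilde D(\omega,y)e^{-is\omega\cdot y}\,dy .$$
Apply Plancherel's theorem in the component of $y$ along $\omega$, and the Cauchy--Schwarz inequality in the other components. This gives
$$\int_\R|\widehat\mu_s(\omega)|^2ds\le\frac{CM^{d-1}}{|\omega|}\int|\widetilde D(\omega,y)|^2dy .$$
The Fourier transform of $\psi_r$ is bounded and vanishes for $|\omega|\le1/(2r)$. Therefore $\int_\R\|\psi_r*\mu_s\|_2^2\,ds\le CrM^d$, and the function $u(s)=\int_{|x|\le3M}|\psi_r*\mu_s|\,dx$ satisfies
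$$\int_\R u(s)^2ds\le CrM^{2d}.$$

Since $\|\nabla\psi_r\|_1\le C/r$, the function $u$ is $(CM/r)$-Lipschitz. So if $u(s)>1/M$, the integral of $u^2$ over $[s-r/4,s+r/4]$ is at least $crM^{-4}$. A maximal $(r/2)$-separated subset of $\{u>1/M\}$ thus has at most $CM^{2d+4}$ points, and as many intervals of length $r$ cover this set.

For $s\in[0,\ell]$, $\mu_s$ is supported in $\{|x|\le2M\}$, so $\|\psi_r*\mu_s\|_1\le u(s)+C/M$. Finally,
$$\|\psi_r*([X(s)]-\mu_s)\|_1\le C\,\PP(E^c)+CM\ell^2/r .\qedhere$$
\end{proof}

\begin{proposition}\label{prop:main}
There are $\eps_\star,\beta\in(0,1)$ such that the following holds for all small $r$. In each of the two situations below, for all $s\in[0,1]$ outside at most $Cr^{-3/4}$ intervals of length $r$,
\begin{equation}\label{eq:band}
\|\psi_r*\mu\|_1\le Cr^\beta .
\end{equation}
\begin{itemize}
\item[(a)] $\eps\in[r^\beta,\eps_\star]$, and $\mu$ is any invariant law of $P_{e^s\eps}$. The intervals do not depend on $\mu$.
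\item[(b)] In the one-well case, $\mu=\nu P_{e^s\beps}$, where $\beps$ has any length and entries in $[r^\beta,\eps_\star]$. Here $\nu$ is a fixed $\mathcal C^1$ probability density with compact support, and the threshold for $r$ may depend on $\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $r$ is small enough for constants to be absorbed by powers of $r$. Set
$$\ell=r^{2/3},\qquad\tau=\frac2{c_\star}\log\frac1r,\qquad M=r^{-1/(50(d+2))}.$$
Define $\delta$ by $e^{\delta\tau}=M^{1/2}$, and note that it does not depend on $r$. Take $\eps_0$ from Lemma \ref{lem:density} and set $\eps_\star=\eps_0/9$. In the first two steps, $\beps$ is admissible with entries at most $\eps_0/3$.

\smallskip
$\bullet$ \textbf{Step 1: a smooth initial law.} We claim that the following holds for some $\alpha\in(0,1/50]$. Suppose that all $\eps_k\ge r^\alpha$ and that $t_n\le\tau+1$. Let $\nu$ be a probability density for which $\|\nu\|_\infty$, $\|\nabla\nu\|_1$ and $\sup_{\mathrm{supp}\,\nu}V$ are at most $r^{-\alpha}$. Then
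\begin{equation}\label{eq:step1}
\|\psi_r*\nu P_{e^s\beps}\|_1\le r^\alpha
\end{equation}
for all $s\in[0,\ell]$ outside at most $r^{-1/24}$ intervals of length $r$.

Note that $n\le r^{-3\alpha}$ and $|x|\le C(V(x)+r^{-\alpha})$. Let $\bX_0\sim\nu$ and $\bY_0=\zeta-\bX_0$, where $\zeta$ is independent and uniform on the unit ball. Let $\bX_k(s)$ be the chain with steps $e^s\beps$ started from $\bX_0+s\bY_0$, with the same noise for all $s$. Its initial law is within $C\ell r^{-2\alpha}$ of $\nu$ in total variation. It is therefore enough to bound $\|\psi_r*[\bX_n(s)]\|_1$ by $Cr^{2\alpha}$.

Lemma \ref{lem:density} applies with $K=r^{-(2d+3)\alpha}$ and $t=\tau+1$. If $\alpha$ is small, it gives an event $E_1$ with
$$\PP(E_1^c)\le r^{2\alpha},\qquad\PP(E_1,\ \bZ_n\in dz)\le M\,dz .$$
Let $N=M^{1/C_2}$, where $C_2\ge1$ is chosen below independently of $\alpha$. Let $E_2$ be the event that $|\bX_k|\le N$ and $\|J_{k,l}\|\le N$ for all $0\le k\le l\le n$. By \eqref{eq:V1}, \eqref{eq:J} and a union bound, $\PP(E_2^c)\le Cr^{-7\alpha}N^{-p}$. If $\alpha$ is small, this is at most $r^{2\alpha}$, and $n\le N$.

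The first and second derivatives of $(s,x)\mapsto F_{e^s\eps_k}(x)$ are bounded by $N^C$ for $|x|\le N+1$. On $E_2$, variation of constants gives $|\bY_l|\le N^C$. Let $e_l=\bX_l(s)-\bX_l-s\bY_l$, so that $e_0=0$. As long as $|e_k|\le s$ for $k<l$, Taylor's formula gives
$$e_l=\sum_{k=1}^lJ_{k,l}R_k,\qquad|R_k|\le N^C\big(s+s|\bY_{k-1}|+|e_{k-1}|\big)^2 .$$
Hence $|e_l|\le N^{C_2}s^2=Ms^2\le s$ for a suitable $C_2$. By induction this holds for all $l\le n$ and $s\in[0,\ell]$.

Theorem \ref{thm:averaging} now applies with $E=E_1\cap E_2$. We have $CM^{2d+4}\le r^{-1/24}$ and, for small $\alpha$, $M\ell^2/r\le1/M\le r^{2\alpha}$. This proves \eqref{eq:step1}.

\smallskip
$\bullet$ \textbf{Step 2: all initial laws at once.} Let $\beta$ be small in terms of $\alpha$, $p$ and $d$. Suppose that all $\eps_k\ge r^\beta$ and that $\tau\le t_n\le\tau+1$, so that $n\le r^{-3\beta}$. We claim that for $s\in[0,\ell]$ outside at most $r^{-1/12}$ intervals of length $r$,
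\begin{equation}\label{eq:step2}
\|\psi_r*\nu P_{e^s\beps}\|_1\le Cr^\beta\qquad\text{for every law $\nu$ with }\nu(V')\le r^{-\beta}.
\end{equation}
Here $V'$ is the function $V$ attached to the steps $e^s\beps$.

Let $h=r^{\alpha/(d+1)}$. Rescale a fixed smooth probability density with compact support by the factor $h$, and translate it to the points of $h\mathbb Z^d$. Keep the translates on whose support $V\le r^{-5\beta}$. There are at most $C(r^{-5\beta}/h)^d\le r^{-1/24}$ of them, and Step 1 applies to each. Remove all their exceptional intervals, and fix a remaining $s$.

Let $x$ satisfy $V'(x)\le r^{-2\beta}$. By \eqref{eq:V2}, the translate $\nu_x$ nearest to $x$ has been kept. Run the chain with steps $e^s\beps$ from $x$, and let $t_k$ now denote its times. By \eqref{eq:J}, outside an event of probability at most $Cr^{-8\beta}h^{p/3}\le r^\beta$,
$$\|J_{k,l}\|\le h^{-1/3}e^{-c_\star(t_l-t_k)}\qquad\text{for all }k\le l\le n .$$
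Let $\bX'$ use the same noise and start from $\nu_x$. Put $u_l=e^{c_\star t_l}|\bX_l'-\bX_l|$. Since $\nabla^2F_\eps$ is bounded, variation of constants gives
$$u_l\le h^{-1/3}\Big(Ch+C\sum_{k<l}u_k^2\Big).$$
For small $\beta$ we have $C(n+1)\le h^{-1/6}$, and induction gives $u_l\le h^{1/2}$ for all $l$. Thus $|\bX_n'-\bX_n|\le e^{-c_\star\tau}=r^2$, and
$$\|\psi_r*(\delta_x-\nu_x)P_{e^s\beps}\|_1\le Cr^\beta .$$
Now integrate in $x$ and use \eqref{eq:step1}. Since $\nu(V'>r^{-2\beta})\le r^\beta$, we obtain \eqref{eq:step2}.

\smallskip
$\bullet$ \textbf{Conclusion.} Cover $[0,1]$ by $Cr^{-2/3}$ intervals $[s_0,s_0+\ell]$, and work on each of them with the steps multiplied by $e^{s_0}$. In case (a), we have $\mu=\mu P_{e^s\eps}^n$ for every $n$ and $\mu(V')\le C$, so Step 2 applies. In case (b), use Step 1 if the duration is at most $\tau+1$. Otherwise apply Step 2 to a final string of steps with duration in $[\tau,\tau+1]$. By \eqref{eq:V1}, the law at the start of this string has a bounded moment. In total at most $Cr^{-2/3-1/12}=Cr^{-3/4}$ intervals are removed.
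\end{proof}

We shall use the proposition in the following form. Apply it at all the scales $2^{-j}r$, $j\ge1$. The series $\sum_{j\ge1}\psi_{2^{-j}r}*\mu$ converges weakly to $\mu-\phi_r*\mu$. Hence, \emph{outside a set of $s\in[0,1]$ of measure at most $Cr^{1/4}$},
\begin{equation}\label{eq:smooth}
\|\mu-\phi_r*\mu\|_\TV\le Cr^\beta .
\end{equation}
For such $s$ and every $u\in\mathcal S$, we obtain the following substitute for \eqref{eq:bpp}:
\begin{equation}\label{eq:interp}
\|\mu-u\|_\TV\le C\big(r^\beta+r^{-1}\|\mu-u\|_\BL+r\|\nabla u\|_1\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:constant}}

\begin{proof}
We work in the one-well case. Uniqueness of $\pi_\gamma$ follows from Lemma \ref{lem:forget}.

\smallskip
$\bullet$ \textbf{(a).} If \eqref{eq:band} holds for $r=2^{-j}$ and all large $j$, then $\mu$ is the sum of a series converging in $L^1$, so it has a density. The other values of $s$ belong, for infinitely many $j$, to a union of $C2^{3j/4}$ intervals of length $2^{-j}$. They form a set of dimension at most $3/4$. Countably many ranges $\{e^s\eps:s\in[0,1]\}$ cover $(0,\eps_\star]$.

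\smallskip
$\bullet$ \textbf{(b).} We build an approximate invariant density, as in weak backward error analysis \cite{DF}. For $u\in\mathcal S$,
$$uP_\eps=\E\big[(u\circ F_\eps^{-1})\det\nabla F_\eps^{-1}\big].$$
All derivatives of $F_\eps^{-1}(x)$ in $(\eps,x)$ grow at most polynomially, and $\jp{F_\eps^{-1}(x)}$ is comparable to $\jp x$. So $\eps\mapsto uP_\eps$ is a smooth map from $[0,\eps_0]$ to $\mathcal S$. Testing against smooth functions shows that its Taylor series at $0$ is
\begin{equation}\label{eq:taylor}
u+\eps^2\cL^*u+\sum_{j\ge3}\eps^jD_ju,
\end{equation}
where $\cL$ is the generator of the limit diffusion and $\int D_ju=0$. For the scheme \eqref{eq:euler}, $D_3$ is the adjoint of $\varphi\mapsto\frac16\E[\nabla^3\varphi\cdot(\sigma\xi)^{\otimes3}]$, so it vanishes if $\E[\xi^{\otimes3}]=0$. By Lemma \ref{lem:poisson}, we may define $\rho_k\in\mathcal S$ for $k\ge1$ by
\begin{equation}\label{eq:rho}
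\cL^*\rho_k=-\sum_{j=3}^{k+2}D_j\rho_{k+2-j},\qquad\int\rho_k=0,
\end{equation}
with $\rho_1=0$ if $D_3=0$. Then $u_\eps^N=\sum_{k\le N}\eps^k\rho_k$ has integral $1$, and $u^N_\eps P_\eps-u^N_\eps=O(\eps^{N+3})$ in $\mathcal S$. Lemma \ref{lem:forget} gives
\begin{equation}\label{eq:weak}
\|\pi_\gamma-u_\eps^N\|_\BL\le\sum_{n\ge0}\big\|(u^N_\eps P_\eps-u^N_\eps)P_\eps^n\big\|_\BL\le C\eps^{N+1}.
\end{equation}

Fix $N$, and let $K$ be any integer with $\beta K\ge N+2$. For small $h$, apply \eqref{eq:interp} with $r=h^K$, $\eps=e^sh$ and $u=u_\eps^{2K}$. Outside a set of $\eps\in[h,eh]$ of measure $O(h^{K/4})$, we get $\|\pi_\gamma-u_\eps^{2K}\|_\TV=O(\eps^{N+2})$. For such $\eps$ and small $h$, \eqref{eq:expansion} holds with $C_N=\|\rho_{N+1}\|_1+1$. This constant does not depend on $K$, and $K$ is arbitrarily large. So the set where \eqref{eq:expansion} fails is thin.

\smallskip
$\bullet$ \textbf{(c).} Let $\nu$ be a $\mathcal C^1$ density with compact support. Apply \eqref{eq:smooth} with $r=n^{-8}$ to $\nu P_\eps^n$ and to $\pi_\gamma$. The exceptional sets have summable measures. By the Borel--Cantelli lemma and Lemma \ref{lem:forget}, for almost every $\gamma$ and all large $n$,
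$$\|\nu P_\eps^n-\pi_\gamma\|_\TV\le Cn^{-8\beta}+Cn^8e^{-cn\gamma}.$$
Countably many such $\nu$ are dense in $L^1$ among probability densities, and Markov kernels contract the total variation. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:decreasing}}

\begin{proof}
Take $\gamma_0=\eps_\star^2/2$ and $\eps_n=\sqrt{\gamma\eta_n}$. By the density argument just used, we may assume that $\bX_0$ has a $\mathcal C^1$ density with compact support.

Let $\Omega=\{ia/2+j(1-a):i,j\in\mathbb Z_{\ge0}\}$. This is a locally finite additive semigroup containing $1$. We look for a formal solution $u_n=\sum_{\omega\in\Omega}n^{-\omega}v_\omega$ of $u_n=u_{n-1}P_{\eps_n}$, with $v_0=\rho_0$ and $\int v_\omega=0$ for $\omega>0$. By \eqref{eq:eta}, $\eps_n$ may be replaced by $\sqrt\gamma\,n^{-a/2}$. Expand $(n-1)^{-\omega}$ in powers of $1/n$ and use \eqref{eq:taylor}. Then $u_{n-1}P_{\eps_n}-u_n$ only contains powers $n^{-a-\omega}$ with $\omega\in\Omega$. The coefficient of $n^{-a-\omega}$ is $\gamma\cL^*v_\omega$ plus a finite linear combination of the functions $\cL^*v_{\omega'}$ and $D_jv_{\omega'}$ with $\omega'<\omega$, and of the functions $v_{\omega'}$ with $0<\omega'<\omega$. All these functions have integral zero, so Lemma \ref{lem:poisson} gives $v_\omega\in\mathcal S$ recursively.

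The first source term that can be nonzero is $\gamma^{3/2}D_3\rho_0$, at $\omega=a/2$. If $D_3=0$, it is $\gamma^2D_4\rho_0$, at $\omega=a$. So $v_\omega=0$ for $0<\omega<a/2$, and for $0<\omega<a$ when $D_3=0$.

Let $u_n$ now denote the sum over $\omega\le N$. Then $u_{n-1}P_{\eps_n}-u_n=O(n^{-N})$ in $\mathcal S$. Lemma \ref{lem:forget} gives
$$\|[\bX_n]-u_n\|_\BL\le C\sum_{k=1}^nk^{-N}e^{-c(t_n-t_k)}=O(n^{1-N}),$$
because $t_n-t_k\ge cn^{1-a}$ for $k\le n/2$.

Choose $K\ge\max(8,1/\beta)$, $N=K+2$ and $r=n^{-K}$. For large $n$ we have $\eps_k\ge r^\beta$ for all $k\le n$. Multiplying $\gamma$ by $e^{2s}$ multiplies every $\eps_k$ by $e^s$. By \eqref{eq:interp} and the Borel--Cantelli lemma, $\|[\bX_n]-u_n\|_\TV=O(1/n)$ for almost every $\gamma\le\gamma_0$. Finally $\|u_n-\rho_0\|_1$ is $O(n^{-a/2})$, and it is $O(n^{-a})$ when $D_3=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sgd}}

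\begin{proof}
Part (a) follows from Proposition \ref{prop:main}(a) by the argument given for Theorem \ref{thm:constant}(a).

For (b), choose balls $U_i$ centred at $\theta_i^\star$ with disjoint closures. Let $\chi_i$ be a smooth function with values in $[0,1]$, equal to $1$ on $U_i$ and supported in a ball on which $f$ is strongly convex. Put
$$G^i(\theta)=\chi_i(\theta)G(\theta)+(1-\chi_i(\theta))\big(G(\theta_i^\star)+\nabla G(\theta_i^\star)(\theta-\theta_i^\star)\big).$$
Then $\E G^i(\theta)\cdot(\theta-\theta_i^\star)\ge c|\theta-\theta_i^\star|^2$. So SGD with the field $G^i$, written in chart $i$, belongs to the one-well case. Let $u_\eps^{i,N}$ be its approximate invariant density from \eqref{eq:weak}. Its leading term is $\mathcal N(0,S_i)$.

Let $\mu$ be an invariant law of \eqref{eq:sgd}. By Lemma \ref{lem:lyap} and the bound $\mu(V^2)\le C$, it gives mass at most $Ce^{-c/\gamma}$ to the complement of $\bigcup_iU_i$. Run the stationary chain for $n=\lceil\gamma^{-2}\rceil$ steps. With probability at least $1-Cne^{-c/\gamma}$ it stays in $\bigcup_iU_i$. There its increments are $O(\gamma)$, so it stays in a single $U_i$ and coincides with the chain driven by $G^i$.

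Put $w_i=\mu(U_i)/\sum_j\mu(U_j)$, and write $\mu$ in the variable $x=\theta/\eps$. Lemma \ref{lem:forget} and \eqref{eq:weak} give, for every $N$,
$$\Big\|\mu-\sum_iw_i\,u_\eps^{i,N}(\cdot-\theta_i^\star/\eps)\Big\|_\BL\le C\eps^{N+1},$$
with $C$ independent of $\mu$. Apply \eqref{eq:interp} with $r=h^K$, $\eps=e^sh$ and $N=2K$, where $\beta K\ge2$. Outside a set of $\eps\in[h,eh]$ of measure $O(h^{K/4})$, the same difference is $O(\eps^2)$ in total variation. Moreover $\|u_\eps^{i,2K}-\mathcal N(0,S_i)\|_1\le C\eps+O(\eps^2)$, with $C$ independent of $K$. Since $K$ is arbitrarily large, the set of steps where the bound in (b) fails is thin. Returning to the variable $\theta$ does not change the total variation.
\end{proof}

\section{Counterexample}\label{sec:counter}

With decreasing steps, discrete noise can keep a record of the initial condition forever. This happens for steps that differ from $\gamma n^{-a}$ by less than any power of $n$. So ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thm:decreasing}.

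\begin{proposition}
Let $d=1$, $b(x)=-x$, $\sigma=1$, and let $\xi_n=\pm1$ with equal probabilities. For every $a\in(0,1)$ and $\gamma\in(0,1/2)$, there are a sequence $(\eta_n)$ satisfying \eqref{eq:eta} and a smooth initial density with compact support such that, with $\gamma_n=\gamma\eta_n$,
$$\liminf_{n\to\infty}\dtv(\bX_n,\pi)\ge1 .$$
\end{proposition}

\begin{proof}
Let $\omega=\sqrt\gamma/3$ and $\Pi_0=1$. Given $\Pi_{n-1}$, let $\sqrt{\gamma_n}$ be the smallest $v\ge\sqrt{\gamma n^{-a}}$ such that $v/(1-v^2)\in\omega\Pi_{n-1}\mathbb Z$, and set $\Pi_n=(1-\gamma_n)\Pi_{n-1}$. The function $v/(1-v^2)$ maps $[0,1)$ onto $[0,\infty)$ and has derivative at least $1$. Hence
$$0\le\sqrt{\gamma_n}-\sqrt{\gamma n^{-a}}\le\omega\Pi_{n-1}\le\omega\exp\Big(-\gamma\sum_{k<n}k^{-a}\Big).$$
So $\eta_n=\gamma_n/\gamma$ satisfies \eqref{eq:eta}. By construction,
$$\frac{\bX_n}{\Pi_n}-\frac{\bX_{n-1}}{\Pi_{n-1}}=\frac{\sqrt{\gamma_n}}{\Pi_n}\,\xi_n\in\omega\mathbb Z .$$
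If $\bX_0\in[0,\omega/2]$, then $\bX_n$ belongs to $\Pi_n(\omega\mathbb Z+[0,\omega/2])$ for every $n$. Since $\Pi_n\to0$, the $\pi$-measure of this set tends to $1/2$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:lyap}
In the SGD case, there are functions $V_\eps\ge1$ satisfying \eqref{eq:V1} and \eqref{eq:V2}, such that $V_\eps(x)\ge\exp(c\min(|x|_\star^2,1/\gamma))$.
\end{lemma}

\begin{proof}
Assume that $f\ge2$, by adding a constant. Let $\varrho(\theta)$ be the minimum of $1$ and the distance from $\theta$ to the finite set of critical points. We write $\asymp$ for comparability up to constants. By (G1)--(G3), $f\asymp\jp\theta^2$ and $|\nabla f|\asymp\varrho\jp\theta$.

Let $U=\log f$, except on a small component of a sublevel set around each $\theta_i^\star$, where we take $U=\log f-\vartheta_i(f)$. Here $\vartheta_i$ is smooth and non-increasing, equals $\log f(\theta_i^\star)$ at $f(\theta_i^\star)$, and vanishes near the boundary level. Then $U\ge0$ vanishes exactly at the local minima, and $\nabla U=m\nabla f$ with a smooth function $m\asymp\jp\theta^{-2}$. Also $\|\nabla^2U\|\le C\jp\theta^{-2}$. Since $|G|\le C\jp\theta$, the increment $\Delta$ of $U/\gamma$ in one step from $\theta$ satisfies
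$$\E\Delta\le C_1\gamma-c_1\varrho^2,\qquad|\Delta|\le C(\varrho+\gamma).$$
Define $R_0$ by $c_1R_0^2/2=C_1+1$. Then $\E\Delta\le-\gamma-c_1\varrho^2/2$ wherever $\varrho\ge R_0\eps$.

We add a correction near each critical point $\theta^\circ$ that is not a local minimum. Let $H$ and $\Sigma$ be the Hessian of $f$ and the covariance of $G$ at $\theta^\circ$. Let $e$ be a unit vector with $He=-\kappa e$ and $\kappa>0$. In the variable $x=(\theta-\theta^\circ)/\eps$, the increment of a smooth compactly supported function $\Psi$ is $O(\eps)$ and has mean $\gamma(\cL^\circ\Psi+O(\eps))$, where
$$\cL^\circ=-Hx\cdot\nabla+\tfrac12\mathrm{Tr}(\Sigma\nabla^2).$$
The function $w(x)=\exp(-\kappa(e\cdot x)^2/(e\cdot\Sigma e))$ satisfies $\cL^\circ w=-\kappa w$. Choose $A$ so that $A\kappa w\ge C_1+1$ for $|x|\le R_0$. Let $\Psi=Aw\,\chi(\cdot/R)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ on the unit ball. Then
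$$\cL^\circ\Psi\le-\kappa\Psi+CA\,\mathbf 1_{|x|\ge R},$$
with $C$ independent of $R\ge1$. For large $R$ it follows that $C_1-c_1|x|^2+\cL^\circ\Psi\le-1-c_1|x|^2/2$ everywhere.

Let $\widetilde U$ be $U/\gamma$ plus all these corrections, and return to the variable $x=\theta/\eps$. For small $\gamma$, the increment $\widetilde\Delta$ of $\widetilde U$ is bounded and satisfies
$$\E\widetilde\Delta\le-c(\varrho^2+\gamma)+C\gamma\mathbf 1_{|x|_\star\le R_0},\qquad\widetilde\Delta^2\le C(\varrho^2+\gamma).$$
So $\E e^{2c_2\widetilde\Delta}\le1-c\gamma+C\gamma\mathbf 1_{|x|_\star\le R_0}$ for a small fixed $c_2>0$. Put $V=e^{c_2\widetilde U}$. The corrections are non-negative and bounded, and $U\asymp\log(1+\eps^2|x|_\star^2)$. This gives \eqref{eq:V1} and the lower bound.

Finally, $\jp\theta|\nabla\sqrt U|$ is bounded. Under the conditions of \eqref{eq:V2} we therefore have $\sqrt{U(\eps'x')}\le\sqrt{U(\eps x)}+C\eps$. Hence $U(\eps'x')/\eps'^2\le2U(\eps x)/\eps^2+C$, which is \eqref{eq:V2}.
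\end{proof}

The next lemma is a version of the weak Harris theorem \cite{HMS}. We include a proof because we need uniformity in the steps.

\begin{lemma}\label{lem:forget}
In the one-well case, for every admissible sequence and every signed measure $\mu$ of total mass zero,
$$\|\mu P_{\beps}\|_\BL\le Ce^{-ct_n}\int\jp x\,|\mu|(dx).$$
\end{lemma}

\begin{proof}
Recall that $V=\jp x$. With $p$ from Lemma \ref{lem:contraction}, define
$$|\varphi|_0=\sup_{x,x'}\frac{|\varphi(x)-\varphi(x')|}{V(x)+V(x')},\qquad|\varphi|_p=\sup_{x\ne x'}\frac{|\varphi(x)-\varphi(x')|}{|x-x'|^p(V(x)+V(x'))},\qquad\|\varphi\|=|\varphi|_0+|\varphi|_p .$$
Since $P_{\beps}V\le e^{-ct_n}V+C$, we have $|P_{\beps}\varphi|_0\le C|\varphi|_0$ for every sequence.

Let $Q$ be the kernel of a $T$-block. Run it from $x$ and $x'$ with the same noise, where $|x-x'|\le1$. By (F1), $\bX'-\bX$ differs from $J(x'-x)$ by at most $C_T|x-x'|^2$ in $L^2$. With \eqref{eq:J}, this gives
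$$\E\big[|\bX'-\bX|^pV(\bX)\big]\le\big(Ce^{-c_\star T}+C_T|x-x'|^p\big)|x-x'|^pV(x),$$
and the same bound holds with $x$ and $x'$ exchanged. Fix $T$ large. Use these bounds for close pairs and the seminorm $|\cdot|_0$ for the other pairs. We get $|Q\varphi|_p\le\frac12|\varphi|_p+C|\varphi|_0$. Hence the kernel $Q_k$ of any $k$ consecutive blocks satisfies
\begin{equation}\label{eq:LY}
|Q_k\varphi|_p\le2^{-k}|\varphi|_p+C|\varphi|_0 ,
\end{equation}
with $C$ independent of $k$. The same argument shows that a remainder multiplies $\|\cdot\|$ by at most a constant.

Let $\eta>0$. We claim that $|Q_k\varphi|_0\le\eta\|\varphi\|$ if $k$ is large and then $\eps_0$ is small. For pairs with $V(x)+V(x')\ge L$, the ratio defining $|Q_k\varphi|_0$ is at most $(e^{-ckT}+C/L)|\varphi|_0$. Fix $L$ so that $C/L\le\eta/2$. For the other pairs and any $\eta'>0$, (F3) and (F2) give a coupling of the two endpoints under which they are within $\eta'$ with probability at least $1-\eta'$. Their second moments are at most $CL^2$, so the ratio is at most $CL(\eta'^p+\eta'^{1/2})\|\varphi\|$. This proves the claim.

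By the claim and \eqref{eq:LY}, any $2k$ consecutive blocks multiply $\|\cdot\|$ by at most $C(2^{-k}+\eta)$, which can be made at most $1/2$. Thus $\|P_{\beps}\varphi\|\le Ce^{-ct_n}\|\varphi\|$. To conclude, note that $\|\varphi\|\le C$ if $\varphi$ is $1$-Lipschitz and bounded by $1$, and that $|\mu(P_{\beps}\varphi)|\le2|P_{\beps}\varphi|_0\,|\mu|(V)$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Under \textup{(E1)} and \textup{(E2)}, $\pi$ has a density $\rho_0\in\mathcal S$. For every $v\in\mathcal S$ with $\int v=0$, there is $u\in\mathcal S$, depending linearly on $v$, with $\cL^*u=v$ and $\int u=0$.
\end{lemma}

\begin{proof}
By (F3), the signed measure
$$u=-\int_0^\infty\!\!\int v(x)\,([X_t^x]-\pi)\,dx\,dt$$
has mass zero, and $|u|$ has moments of all orders. It solves $\cL^*u=v$ in the sense of distributions, so it is smooth by ellipticity. Let $\mathbf B$ be the ball of centre $x$ and radius $\jp x^{-1}$. When $\mathbf B$ is rescaled to the unit ball, $\cL^*$ becomes a multiple of a uniformly elliptic operator whose coefficients and their derivatives are bounded independently of $x$. Interior estimates give
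$$\|\nabla^ku(x)\|\le C_k\jp x^{d+k}\big(|u|(\mathbf B)+\|v\|_{\mathcal C^{k+1}(\mathbf B)}\big).$$
The right side decays faster than any power of $\jp x$, so $u\in\mathcal S$. The same argument applies to the equation $\cL^*\pi=0$.
\end{proof}

\end{document}
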